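\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\disc}{{\mathbb D}}
\newcommand{\Sc}{{\mathbb S}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Mk}{{\mathcal M}}
\newcommand{\Nk}{{\mathcal N}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\Rk}{{\mathcal R}}
\newcommand{\bob}{{\bf b}}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

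\title[Boundary of the connectedness locus]{Boundary of the connectedness locus for pairs of affine maps \\ [1.2ex] and the open set condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the connectedness locus in the space of all pairs of affine contractions of the plane; the linear parts need not be equal, conformal, or commuting. We prove that every pair on its boundary satisfies the strong open set condition, unless the attractor is a graph. The exception is necessary. Thus, apart from graphs, an attractor with overlaps stays connected under every small perturbation of the maps. For the loci $\Nk$ and $\Ok$, formed by the pairs of real zeros and by the double zeros of power series with coefficients $0,\pm1$, there are no exceptions outside the diagonal of $\Nk$. For pairs of maps, the result was previously known for two similarities with the same complex multiplier. As applications, we find the Hausdorff dimension of the attractor on the boundary in the irreducible case, and extend Bandt's conjecture to all pairs of orientation-preserving similarities.
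\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

We begin with notation and a review of what is known about connectedness loci and their boundaries. Let $\Pk$ be the set of pairs $\Phi=(S_0,S_1)$ of invertible affine maps
$$
S_ix=T_ix+\bob_i,\ \ \ x\in\R^2,\ \ \ \|T_i\|<1.
$$
It is an open subset of $\R^{12}$. The attractor of $\Phi$ is the nonempty compact set $E$ with $E=S_0E\cup S_1E$. For a word $w=w_1\ldots w_n$ in the alphabet $\{0,1\}$ put
$$
S_w=S_{w_1}\circ\cdots\circ S_{w_n},\ \ \ T_w=T_{w_1}\cdots T_{w_n},\ \ \ E_w=S_wE.
$$
The sets $E_w$ are called {\em pieces}. Two words are {\em incomparable} if neither is a prefix of the other. We write $\Sigma=\{0,1\}^\Nat$, denote by $\om|n$ the prefix of $\om\in\Sigma$ of length $n$, and by $[w]$ the set of sequences with prefix $w$. The point with {\em address} $\om$ is $\pi(\om)=\lim_n S_{\om|n}(0)$.

By a theorem of Hata \cite{hata}, $E$ is connected exactly when $E_0\cap E_1\ne\es$. Hence the {\em connectedness locus}
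$$
\Ck:=\{\Phi\in\Pk:\ E\ \mbox{is connected}\}
$$
is closed in $\Pk$. The pair $\Phi$ satisfies the {\em strong open set condition} (SOSC) if there is a bounded open set $\Om$ such that
$$
S_0\Om\cup S_1\Om\subset\Om,\ \ \ S_0\Om\cap S_1\Om=\es,\ \ \ \Om\cap E\ne\es.
$$
This is the usual way of saying that the two halves of $E$ at most touch each other.

Most of the literature deals with {\em homogeneous} pairs $(Tx,\,Tx+\bob)$. We denote their attractors by $E(T,\bob)$. Let $\Bk$ be the set of power series with constant term $1$ and all coefficients in $\{-1,0,1\}$.

\begin{prop}[\cite{SS}]\label{prop-connect}
If $\bob$ is a cyclic vector for a linear contraction $T$, then $E(T,\bob)$ is connected if and only if $f(T)=0$ for some $f\in\Bk$.
\end{prop}

The three real normal forms of $T$ give three sections of $\Ck$:
\begin{align*}
\Mk&=\{z\in\disc:\ f(z)=0\ \mbox{for some}\ f\in\Bk\},\\
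\Nk&=\{(\gam,\lam)\in(-1,1)^2:\ f(\gam)=f(\lam)=0\ \mbox{for some}\ f\in\Bk\},\\
\Ok&=\{\lam\in(-1,1):\ f(\lam)=f'(\lam)=0\ \mbox{for some}\ f\in\Bk\}.
\end{align*}
Here $\disc$ is the open unit disk. On the real axis in $\Mk$, and on the diagonal in $\Nk$, the attractor is a line segment.

The set $\Mk$ was introduced by Barnsley and Harrington \cite{BH}. Bandt \cite{bandt} conjectured that its interior is dense in $\Mk\setminus\R$, and this was proved by Calegari, Koch and Walker \cite{CKW}. The study of $\Nk$ and $\Ok$ was started by Shmerkin and Solomyak \cite{SS}. Solomyak \cite{Sol} proved that $\Nk$ has cusps and that a large part of it is locally connected. Rosler \cite{rosler} showed that the interior of $\Nk$ is dense outside the diagonal, except perhaps at isolated points.

What does the attractor look like at a {\em boundary} point of the locus? One expects that its halves have just come into contact, so that the open set condition holds. The model is Chuckrow's theorem \cite{chuckrow} that a limit of Schottky groups is free and discrete. Bandt and Hung \cite{BHung} confirmed this for fractal $n$-gons with $n\ne2,4$. The case $n=2$, which is the set $\Mk$, was settled recently by Kewarth \cite{kewarth}: the open set condition holds on $\partial\Mk\setminus\R$, and likewise for any number of equally spaced collinear digits. Related results are the theorem of Bandt and Rao \cite{BR} that a connected planar self-similar set with finite overlaps satisfies the open set condition, and the theorem of Calegari and Walker \cite{CW} that $\partial\Mk$ meets the circle $|z|=2^{-1/2}$ only at $\pm i2^{-1/2}$.

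All these results concern similarities. We are not aware of a corresponding one for $\Nk$, for $\Ok$, or for affine maps with different linear parts. For similarities, by the work of Bandt and Graf \cite{BG} and Schief \cite{schief}, it is enough to show that no two pieces are in almost the same position. For affine maps this criterion fails. Pieces of equal diameter may have entirely different shapes, and one piece may be approached everywhere by much thinner ones. The main part of this paper is devoted to ruling this out.

\section{Statement of results}

\begin{defi}\label{def-graph}
A compact set in the plane is a {\em graph} if some real-analytic function $F$, defined and without critical points in a neighborhood of the set, is one-to-one on the set. It is a {\em linear graph} if $F$ can be chosen linear.
\end{defi}

A connected graph is a point or a simple arc. If one piece of $E$ is a graph, or a linear graph, then so is $E$. Our main result is the following.

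\begin{theorem}\label{th-main}
Let $\Phi\in\partial\Ck$. If the attractor is not a graph, then $\Phi$ satisfies the strong open set condition.
\end{theorem}

\noindent {\bf Remarks.} 1. The exception cannot be omitted. Let $\frac12<\lam<2^{-1/2}$ and
$$
S_i(x,y)=(\lam x+i,\ \lam^2y+2i\lam x+i+i\eps),\ \ \ i=0,1.
$$
These maps are contractions after a rescaling of $y$. They act on the quantity $t=y-x^2$ by $t\mapsto\lam^2t+i\eps$, so $E_0\cap E_1=\es$ for $\eps\ne0$. For $\eps=0$ the attractor is an arc of a parabola, and $E_0\cap E_1$ contains a piece. This is incompatible with the SOSC, see the proof of Corollary~\ref{cor-int}(a). The segments that correspond to the ``antenna'' of $\Nk$, see \cite{SS,Sol}, are further examples.

2. The exception does not occur if $E$ has more than one point and some product $T_w$ has non-real eigenvalues (Lemma~\ref{lem-ell}).

3. The theorem is special to the plane. Take a planar pair for which $E_0\cap E_1$ contains a piece, and add a third coordinate on which $S_i$ acts by $t\mapsto t/3+i\eps$. The attractor is disconnected for all $\eps\ne0$.

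\medskip

For homogeneous pairs there are no exceptions, other than segments.

\begin{theorem}\label{th-hom}
Let $\bob$ be a cyclic vector for a linear contraction $T$ of the plane. Suppose that $E(T,\bob)$ is connected and that $E(T_k,\bob)$ is disconnected for a sequence $T_k\to T$. Then the SOSC holds, and there is $c>0$ such that
\begin{equation}\label{eq-sep}
|T^{-n}P(T)\bob|\ge c
\end{equation}
for all $n\ge1$ and all nonzero polynomials $P$ of degree less than $n$ with coefficients in $\{-1,0,1\}$. Moreover, in every $f\in\Bk$ with $f(T)=0$ the runs of zero coefficients have bounded length.
\end{theorem}

The theorem applies to all points of $\partial\Ok$, to all points of $\partial\Nk$ outside the diagonal, and to $\partial\Mk\setminus\R$, where it is due to Kewarth \cite{kewarth}. For $\Nk$, inequality (\ref{eq-sep}) says that $|P(\gam)/\gam^n|+|P(\lam)/\lam^n|\ge c$. In particular, any two distinct real zeros in $(-1,1)$ of a polynomial from $\Bk$ form an interior point of $\Nk$.

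Next we give some applications of Theorem~\ref{th-main}.

\begin{cor}\label{cor-dim}
Let $\Phi\in\partial\Ck$ and suppose that $E$ is not a graph.

{\bf (a)} If the matrices $|\det T_i|^{-1/2}T_i$ generate an unbounded group which preserves no finite union of lines, then the Hausdorff and box dimensions of $E$ are equal to its affinity dimension.

{\bf (b)} We have $|\det T_0|+|\det T_1|\le1$, and in the case of equality $E$ is a tile, that is, it has nonempty interior and $E_0\cap E_1$ has zero area.
\end{cor}

\begin{cor}\label{cor-int}
{\bf (a)} Suppose that $E$ is not a graph and that some point of $E_0\cap E_1$ has an address containing every finite word. Then $\Phi\in\inte\Ck$.

{\bf (b)} Let $0<|\alpha|,|\beta|<1$ be complex numbers. If the pair $(\alpha z,\,\beta z+1)$ has a connected attractor, then it is a limit of pairs of the same form which lie in $\inte\Ck$.
\end{cor}

For non-real $\alpha=\beta$ the proof of (b) preserves the equality of the multipliers, so it includes the theorem of \cite{CKW} mentioned above.

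Theorem~\ref{th-main} is proved in two steps. Let us say that $\Phi$ is {\em discrete} if some neighborhood of the identity in the affine group contains none of the maps $S_u^{-1}S_v$ with $u,v$ incomparable.

\begin{prop}\label{prop-discrete}
Suppose that $\Phi\in\partial\Ck$ is not discrete and $E$ has empty interior. Then $E$ is a graph. If $\Phi$ is a limit of homogeneous pairs with disconnected attractors, then $E$ is a linear graph.
\end{prop}

\begin{prop}\label{prop-rays}
Suppose that $\Phi\in\partial\Ck$ is discrete and $E$ is not a linear graph. Then $\Phi$ satisfies the SOSC.
\end{prop}

The first proposition extends an argument of \cite{kewarth} from translations to affine maps. The second one needs a different method. If the SOSC fails, then long thin pieces come close to every point of a magnified piece, and in the limit they form a family of non-crossing rays. We show that there is only one minimal family of this kind. It is therefore invariant, and its directions form the attractor of two projective maps of an interval. One of the thin pieces then forces this attractor both to have a gap and to fill the interval.

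We use in an essential way that there are only two maps, and we do not know whether Theorem~\ref{th-main} holds for three or more. Nor do we classify the graphs on $\partial\Ck$ for which the SOSC fails.

\section{Proofs}

Until the end of the proof of Theorem~\ref{th-main} we fix $\Phi\in\partial\Ck$ and pairs $\Phi_k=(S_0^k,S_1^k)\notin\Ck$ converging to $\Phi$. Thus $E$ is connected. The attractors $E^k$ of $\Phi_k$ converge to $E$ in the Hausdorff metric. Let $r<1$ be an upper bound for the norms of the linear parts of all these maps.

The first lemma is the ``short hop lemma'' of \cite{CKW}, see also \cite{rosler}.

\begin{lemma}\label{lem-hull}
There are bounded, open, path-connected sets $N^k$, converging to $E$, such that $S_0^kN^k$ and $S_1^kN^k$ are disjoint subsets of $N^k$. Consequently,
\begin{equation}\label{eq-disj}
S_u^kN^k\cap S_v^kN^k=\es\ \ \mbox{for incomparable}\ u,v,
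\end{equation}
and $|\det T_0|+|\det T_1|\le1$.
\end{lemma}

\noindent {\em Proof.} Let $\delta_k>0$ be the distance between $E_0^k$ and $E_1^k$. Then $\delta_k\to0$. If any two points of $E^k$ can be joined by a finite chain in $E^k$ with steps at most $d$, then the same is true with $\max\{\delta_k,rd\}$ in place of $d$. By iteration, it is true with $d=\delta_k$. Hence the open $\delta_k/(2r)$-neighborhood $N^k$ of $E^k$ is connected. The set $S_i^kN^k$ lies in the open $\delta_k/2$-neighborhood of $E_i^k$. This gives the first assertion, and (\ref{eq-disj}) follows. For the last one, compare the areas of $N^k$ and of its two images, and let $k\to\infty$. \qed

\medskip

We say that two compact sets $X,Y$ {\em cross} if, in some affine coordinates $(s,t)$,
\begin{equation}\label{eq-cross}
X\ \mbox{has points with}\ s<-1\ \mbox{and with}\ s>1,\ \mbox{but none with}\ |s|\le1\le|t|,
\end{equation}
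and $Y$ satisfies the same condition with $s$ and $t$ interchanged. Crossing is preserved by invertible affine maps.

\begin{lemma}\label{lem-cross}
If $u,v$ are incomparable, then $E_u$ and $E_v$ do not cross.
\end{lemma}

\noindent {\em Proof.} Condition (\ref{eq-cross}) is open in the Hausdorff metric. So if $E_u$ and $E_v$ crossed, then for large $k$ the set $S_u^kN^k$ would contain a path in the square $[-1,1]^2$ joining its vertical sides, and $S_v^kN^k$ would contain one joining its horizontal sides. Such paths meet, contrary to (\ref{eq-disj}). \qed

\begin{lemma}\label{lem-graph}
Let $F$ be real-analytic and without critical points near $E$. Suppose that $E\cap\{F=t\}$ has at most one point for a dense set of $t\in\R$. Then $E$ is a graph, and it is a linear graph if $F$ is linear.
\end{lemma}

\noindent {\em Proof.} If $F$ is constant on a piece, then a smaller piece lies in a short smooth arc, on which some linear function is one-to-one, and we are done. So assume that all the intervals $F(E_w)$ are nondegenerate. By hypothesis, those that come from disjoint pieces have disjoint interiors.

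Suppose that $F(x)=F(y)=t$ for distinct $x,y\in E$. For large $n$, the pieces of level $n$ containing $x$ are disjoint from those containing $y$, and their unions are neighborhoods of $x$ and $y$ in $E$. It follows that $F\le t$ on $E$ near one of these points, say $x$, and $F\ge t$ near the other. As $F$ is nowhere locally constant on $E$, there is no third point of $E$ with $F=t$. But then
$$
(E\cap\{F<t\})\cup\{x\}\ \ \ \mbox{and}\ \ \ (E\cap\{F>t\})\cup\{y\}
$$
are disjoint closed sets covering $E$, which is impossible. So $F$ is one-to-one on $E$. \qed

\medskip

\noindent {\em Proof of Proposition~\ref{prop-discrete}.} We may assume that $E$ does not lie on a line. There are incomparable words $u_k,v_k$ such that $S_{u_k}^{-1}S_{v_k}$ tends to the identity (it may be equal to it). Passing to a subsequence of the pairs $\Phi_k$, we can arrange that
$$
g_k:=(S^k_{u_k})^{-1}S^k_{v_k}\to{\rm id}.
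$$
By (\ref{eq-disj}) we have $g_kN^k\cap N^k=\es$, so $g_k\ne{\rm id}$. For large $k$ we can thus write $g_k=\exp(\eps_kX_k)$, where $0<\eps_k\to0$ and $X_k$ is an affine vector field of norm one. We may assume that $X_k\to X\ne0$.

The zeros of $X$ lie on a line, so $X(p)\ne0$ for some $p\in E$. Choose a vector $\nu$ not parallel to $X(p)$, and put
$$
\psi_k(s,t)=\exp(tX_k)(p+s\nu),\ \ \ \ \psi(s,t)=\exp(tX)(p+s\nu).
$$
There is a neighborhood of $p$ on which $\psi$ and, for large $k$, all the $\psi_k$ have real-analytic local inverses, with $\psi_k^{-1}\to\psi^{-1}$ uniformly. Choose a piece $E_w$ inside this neighborhood. The path-connected sets $Y_k=\psi_k^{-1}(S_w^kN^k)$ converge to $Y=\psi^{-1}(E_w)$. Since $\psi_k(s,t+\eps_k)=g_k\psi_k(s,t)$, we have
\begin{equation}\label{eq-shift}
Y_k\cap\bigl(Y_k+(0,\eps_k)\bigr)=\es.
\end{equation}

We claim that every vertical line meets $Y$ in a connected set; compare \cite[Lemmas 3.2, 3.3]{kewarth}. Otherwise, a point $(s_0,t_0)\notin Y$ has points of $Y$ directly above and below it. A closed square with this center and a small side $2\rho$ misses $Y_k$ for all large $k$. It cuts the strip $|s-s_0|\le\rho$ into a lower and an upper part, and $Y_k$ contains a path from the first to the second. Consider the portion of the path that ends at its first visit to the upper part and begins at the last preceding visit to the lower part. It lies in a half-plane bounded by one of the lines $s=s_0\pm\rho$, and its endpoints are on this line, more than $2\rho$ apart. When $\eps_k<2\rho$, they alternate with the endpoints of the same portion translated by $(0,\eps_k)$. So the two paths meet, contrary to (\ref{eq-shift}). The claim is proved.

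Since $Y$ has empty interior, for any rational $q<q'$ the closed set $\{s:\ \{s\}\times[q,q']\subset Y\}$ is nowhere dense. By the claim and Baire's theorem, a dense set of vertical lines meet $Y$ in at most one point. Now apply Lemma~\ref{lem-graph}, taking for $F$ the first coordinate of $\psi^{-1}S_w$.

Finally, suppose that all the $\Phi_k$ are homogeneous. The determinant of $g_k$ tends to $1$, so $u_k$ and $v_k$ have the same length for large $k$, and $g_k$ is a translation. Then $X$ is constant and $F$ is affine. \qed

\medskip

\noindent {\em Proof of Proposition~\ref{prop-rays}.} Suppose that the SOSC fails. Let $C$ be the convex hull of $E$, and put $C_w=S_wC$. Let $D$ be the diameter of $E$, and let $B$ be the closed $D$-neighborhood of $C$. We have $S_iC\subset C$ and $S_iB\subset B$.

As $E$ is not a linear graph, no piece lies on a line. Also, $E$ meets $\inte C$, for otherwise a small piece would lie in a short arc of the convex curve $\partial C$, and would be a linear graph.

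For a nonempty word $u$, let $\bar u$ be the letter that differs from the first letter of $u$. Our first claim is an affine version of a criterion from \cite{BHRao}.

\smallskip

{\sc Claim 1.} {\em For every word $w$ there is a nonempty word $u$ such that $S_{uw}B$ meets $E_{\bar u}$.}

\smallskip

The open set $\Om=\bigcup_u S_{uw}(\inte C)$, where the empty word is included, is bounded, meets $E$, and contains $S_0\Om$ and $S_1\Om$. So these two images intersect. Hence there are $u,v$ with different first letters such that $h=S_{uw}^{-1}S_{vw}$ satisfies $C\cap hC\ne\es$. Interchanging $u$ and $v$ if necessary, we may assume that the smaller singular value of the linear part of $h$ is at most $1$. Then $hC$ lies in a strip of width $D$. Since $hE$ is connected, it has the same projection to the axis of the strip as $hC$. So every point of $hC$ is within distance $D$ of $hE$, and therefore $hE$ meets $B$. Applying $S_{uw}$, we obtain the claim.

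\smallskip

{\sc Claim 2.} {\em For every $n$ there are pairwise incomparable words $U$ and $V_w$, $w\in\{0,1\}^n$, with the following property. Each set $X_w=S_U^{-1}(E_{V_w})$ lies in a strip of width $1/n$ and contains points $y_w\in S_wB$ and $z_w$ with $|z_w-y_w|\ge n$.}

\smallskip

We accumulate neighbors by adding prefixes, as Schief does in \cite{schief}. Let $\sigma=\min_i\|T_i^{-1}\|^{-1}$, let $\kappa>0$ be the minimal width of $E$, and put $A=2n/(\kappa\sigma)$. Consider the affine maps $g$ such that $gE\cap B\ne\es$ and both singular values of the linear part lie in $[1/(nD),A]$. They form a compact subset $\mathcal K$ of the affine group. Since $\Phi$ is discrete, there is a number $m_0$ such that, for any $U$ and any pairwise incomparable words $V_j$, at most $m_0$ of the maps $S_U^{-1}S_{V_j}$ belong to $\mathcal K$. Choose $j_0$ so that $\sigma r^{-j_0}>A$.

Let $w^1,\ldots,w^m$ be a list in which every word of length $n$ occurs more than $m_0+j_0$ times. Starting with the empty word $U_0$, use Claim 1 to choose nonempty words $u^j$ such that
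$$
S_{U_jw^j}B\cap E_{\bar u^j}\ne\es,\ \ \ \mbox{where}\ \ U_j=u^jU_{j-1}.
$$
Put $U=U_m$ and $P_j=u^m\cdots u^{j+1}\bar u^j$. The words $U,P_1,\ldots,P_m$ are pairwise incomparable. We have $S_U^{-1}S_{P_j}=S_{U_j}^{-1}S_{\bar u^j}$. Hence $S_U^{-1}(E_{P_j})$ contains a point $y_j\in S_{w^j}B$, and
$$
\|T_U^{-1}T_{P_j}\|\ge\sigma r^{-j}>A\ \ \ \mbox{for}\ j>j_0.
$$
For such $j$, extend $P_j$ along an address of $S_Uy_j$, and stop at the first word $V_j$ with $\|T_U^{-1}T_{V_j}\|\le A$. This norm is then greater than $\sigma A$. So the set $S_U^{-1}(E_{V_j})$ contains $y_j$ and has diameter at least $\kappa\sigma A=2n$. With at most $m_0$ exceptions, the smaller singular value of $T_U^{-1}T_{V_j}$ is less than $1/(nD)$, and then this set lies in a strip of width $1/n$. For each $w$ it remains to pick a non-exceptional $j>j_0$ with $w^j=w$. The claim is proved.

\smallskip

Let $\Sc$ be the unit circle. An invertible matrix $L$ acts on $\Sc$ by $e\mapsto Le/|Le|$, and we write simply $Le$ for the resulting direction. This action takes arcs of length less than $\pi$ to arcs of length less than $\pi$. To a pair $(\om,e)\in\Sigma\times\Sc$ we assign the open ray
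$$
R(\om,e)=\{\pi(\om)+te:\ t>0\}.
$$
Two open rays are said to cross if they intersect and are not parallel. A {\em ray field} is a closed set $\Rk\subset\Sigma\times\Sc$, projecting onto $\Sigma$, such that

\smallskip

(R1) no two of the rays $R(\om,e)$ with $(\om,e)\in\Rk$ cross;

(R2) if $(\om,e)\in\Rk$ and $\pi(\om)\notin C_v$ for a word $v$, then $R(\om,e)\cap\inte C_v=\es$.

\smallskip

\noindent A limit of ray fields in the Hausdorff metric is a ray field. If $\Rk$ is a ray field and $w$ is a word, then
$$
\Rk^w:=\{(\om,e):\ (w\om,T_we)\in\Rk\}
$$
is also a ray field, because its rays are the images under $S_w^{-1}$ of the rays of $\Rk$ over $[w]$.

In the notation of Claim 2, let $e_w$ be the direction of $z_w-y_w$. Along a subsequence of $n$, the finite sets $\{(w0^\infty,e_w):\ w\in\{0,1\}^n\}$ converge to a closed set $\Rk_0$, which projects onto $\Sigma$. For every $(\om,e)\in\Rk_0$ there are words $w=w(n)$ such that, along this subsequence,
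\begin{equation}\label{eq-needle}
y_w\to\pi(\om),\ \ \ |z_w|\to\infty,\ \ \ z_w/|z_w|\to e.
\end{equation}

{\sc Claim 3.} {\em $\Rk_0$ is a ray field.}

\smallskip

The strips containing the sets $X_{w(n)}$ converge to the line of $R(\om,e)$. So these sets satisfy (\ref{eq-cross}) for large $n$, in any affine coordinates in which $R(\om,e)$ contains the segment $[-1,1]\times\{0\}$.

Suppose that two rays of $\Rk_0$ cross. Take their lines for the coordinate axes, with a suitable scale. The corresponding words $w(n),w'(n)$ are distinct for large $n$, and $X_{w(n)}$ and $X_{w'(n)}$ cross. This contradicts Lemma~\ref{lem-cross}, so (R1) holds.

Suppose that (R2) fails for $(\om,e)$ and $v$. The line of $R(\om,e)$ meets $C_v$ in a segment contained in the ray, and $E_v$ has points strictly on both sides of this line. Choose coordinates in which this segment is contained in $(-1,1)\times\{0\}$ and the ray contains $[-1,1]\times\{0\}$. After multiplying $t$ by a large constant, $E_v$ satisfies (\ref{eq-cross}) with $s,t$ interchanged. So $E_v=S_U^{-1}(E_{Uv})$ and $X_{w(n)}$ cross for large $n$, again contrary to Lemma~\ref{lem-cross}. The claim is proved.

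\smallskip

{\sc Claim 4.} {\em There is $\ell\in(0,\pi/2)$ such that the directions of a ray field are never contained in an arc of length less than $\ell$.}

\smallskip

Otherwise, passing to a limit, we get a ray field with a single direction $e$. Suppose that a line parallel to $e$ contains two points $x$ and $y=x+te$ of $E$, with $t>0$. Take a piece $E_v\ni y$ so small that $x\notin C_v$. By (R2), our line is a support line of $C_v$. There are only countably many such lines, so Lemma~\ref{lem-graph} shows that $E$ is a linear graph. This contradiction proves the claim.

\smallskip

By compactness and Zorn's lemma, every ray field contains one that is minimal under inclusion. Let $\Rk$ be minimal. Then so is every $\Rk^w$. Moreover, the part of $\Rk$ lying over any dense subset of $\Sigma$ is dense in $\Rk$, since its closure is a ray field.

Given $\eps>0$, cover $\Sc$ by finitely many closed arcs of length $\eps$. By Baire's theorem, every cylinder contains a cylinder $[w]$ such that, for one of these arcs $I$, each $\om\in[w]$ has a direction in $I$. Removing the other directions over $[w]$ leaves a ray field. So, by minimality, all the directions over $[w]$ lie in $I$. It follows that there is a dense $G_\delta$ set $G\subset\Sigma$ such that
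\begin{equation}\label{eq-generic}
\mbox{for}\ \om\in G,\ \mbox{the directions over}\ [\om|n]\ \mbox{shrink to a single direction}\ e(\om).
\end{equation}
We remove from $G$ the eventually periodic sequences. By Claim 4, applied to $\Rk^w$, the function $e(\cdot)$ is not constant on any dense subset of $G\cap[w]$.

\smallskip

{\sc Claim 5.} {\em There is only one minimal ray field.}

\smallskip

Let $\Rk'$ be another one, with $G'$ and $e'(\cdot)$ as in (\ref{eq-generic}). It is enough to show that $e'(\om)=e(\om)$ for all $\om\in G\cap G'$.

Suppose first that $e'(\om)\ne\pm e(\om)$. The directions of $\Rk$ and $\Rk'$ over $[\om|n]$ lie in arcs $I_n$ and $I_n'$ shrinking to $e(\om)$ and $e'(\om)$. Put $L=T_{\om|n}^{-1}$. By Claim 4, both $LI_n$ and $LI_n'$ have length at least $\ell$. For large $n$ they give disjoint arcs of the projective line, so both have length at most $\pi-\ell$. Let $a,b$ and $a',b'$ be the endpoints of $I_n$ and $I_n'$. The cross-ratio
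$$
\frac{|a\wedge b|\,|a'\wedge b'|}{|a\wedge a'|\,|b\wedge b'|}
$$
tends to $0$ as $n\to\infty$. But it is invariant under $L$, and for the image arcs it is at least $\sin^2\ell$. This is a contradiction, so $e'=\pm e$ on $G\cap G'$.

Now suppose that $e'(\om)=-e(\om)$ for some $\om$. Choose a cylinder $[w]\ni\om$ over which the directions of $\Rk$ lie in a closed arc $I$ of length less than $\pi/2$, and those of $\Rk'$ lie in $-I$. Then $e'=-e$ on $G\cap G'\cap[w]$. Take $\eta,\zeta$ in this set with $e(\eta)\ne e(\zeta)$, and write
$$
\pi(\eta)+te(\eta)=\pi(\zeta)+t'e(\zeta).
$$
By (R1) for $\Rk$, the numbers $t,t'$ are not both positive. By (R1) for $\Rk'$, they are not both negative. Hence $\pi(\zeta)-\pi(\eta)$ belongs to the closed double cone over $I$. Such pairs $(\eta,\zeta)$ are dense in $[w]\times[w]$, so $E_w-E_w$ lies in this double cone. Then $E_w$ is a linear graph, a contradiction. The claim is proved.

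\smallskip

From now on $\Rk$ is the minimal ray field, and $\Theta\subset\Sc$ is the set of its directions. By Claim 5,
$$
\Rk\subset\Rk_0\ \ \ \mbox{and}\ \ \ \Rk^w=\Rk\ \ \mbox{for all}\ w.
$$
Thus $S_w$ maps rays of $\Rk$ to rays of $\Rk$, and the set of directions over $[w]$ is $T_w\Theta$. In particular, $\Theta=T_0\Theta\cup T_1\Theta$. By (\ref{eq-generic}), some $T_w\Theta$ lies in a short arc, so $\Theta$ lies in an arc of length less than $\pi$. Let $J$ be the smallest such closed arc. Its endpoints $a,b$ are distinct and belong to $\Theta$. We have $T_iJ\subset J$, and for $\om\in G$ the arcs $T_{\om|n}J$ shrink to $e(\om)$. The directions $e(\om)$ are dense in $\Theta$, and it follows that $\Theta$ has no isolated points.

\smallskip

{\sc Claim 6.} {\em $\Theta\ne J$ and $J=T_0J\cup T_1J$.}

\smallskip

Take $(\om,e)\in\Rk$ with $e\in\inte J$. Let $U$, $V=V_{w(n)}$ and $z=z_{w(n)}$ be as in Claim 2 and (\ref{eq-needle}). Fix a linear function $\phi$ that is positive on $J$, and let $\phi_n$ be the positive multiple of $\phi\circ T_U$ of norm one. It is positive on $T_U^{-1}J\supset J$. Since $e$ is a positive combination of $a$ and $b$, the numbers $\phi_n(e)$ are bounded away from zero, so $\phi_n(z)\to\infty$.

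Choose rays $R_a,R_b$ of $\Rk$ with directions $a,b$. Let $H_a$ be the open half-plane bounded by the line of $R_a$ into which $b$ points, and define $H_b$ symmetrically. By (\ref{eq-needle}) we can fix $n$ so large that $z$ lies in the open set
$$
H_a\cap H_b\cap\{\phi_n>\max\nolimits_E\phi_n\}.
$$
Extend $V$ to a word $V'$ such that, for $g=S_U^{-1}S_{V'}$, the set $gC$ also lies in this open set. Let $L$ be the linear part of $g$.

The images of the rays of $\Rk$ under $S_U^{-1}$ do not cross each other, and $\phi_n$ increases along each of them. They include all the rays of $\Rk$, and also their images under $g$. Let $R$ be any ray of $\Rk$. By (R2), applied to $S_UR$ and $V'$, it misses $\inte gC$. So does the rest of its line, where $\phi_n\le\max_E\phi_n$. Hence $gC$ lies in a closed half-plane $H$ bounded by this line.

Consider a ray $gR(\om',e')$, with $(\om',e')\in\Rk$, which starts in the interior of $H$. It cannot leave $H$, since it would do so at a point with $\phi_n>\max_E\phi_n$, and would thus cross $R$. The addresses $\om'$ with $g\pi(\om')\in\inte H$ are dense in $\Sigma$, because no piece lies on a line. So no direction in $L\Theta$ points out of $H$, and the same is then true for $LJ$.

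It follows that the direction of $R$ is not an interior point of $LJ$. Taking $R=R_a$ and $R=R_b$, we also get $LJ\subset J$. Thus $\inte LJ\subset J\setminus\Theta$, and $\Theta\ne J$. Furthermore, $T_{V'}J\subset T_UJ$. Cancelling the common prefix of the incomparable words $U$ and $V'$, we obtain $T_0J\cap T_1J\ne\es$. The union of these two arcs contains $\Theta\supset\{a,b\}$, so it is equal to $J$. The claim is proved.

\smallskip

{\sc Claim 7.} {\em $T_0J\ne J$ and $T_1J\ne J$.}

\smallskip

Suppose, say, that $T_0J=J$. Let $o$ be the fixed point of $S_0$, and let $o'=S_1o$. Then $o'\ne o$, since $E$ is not a point. The set of directions over $0^\infty$ is $\Xi=\bigcap_nT_0^n\Theta$, and $T_0\Xi=\Xi$. The field $\Rk$ contains rays from $o$ in all the directions of $\Xi$, and rays from $o'$ in all the directions of $T_1\Xi$.

It is enough to find $d_1,d_3\in\Xi$, and $d_2\in T_1\Xi$ strictly between them, such that the closed arc $[d_1,d_3]\subset J$ contains no direction parallel to $o'-o$. Indeed, the ray from $o'$ in the direction $d_2$ then starts outside the angle with vertex $o$ spanned by $d_1,d_3$. It eventually enters the interior of this angle, and it does not pass through $o$. So it crosses one of the sides, contrary to (R1).

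If $T_0^2$ is scalar, then $\Xi=\Theta$ and $T_1\Xi$ is an infinite subset of $\Xi$, so such directions exist. Otherwise $T_0$ fixes both $a$ and $b$, and moves all the other points of $J$ towards one of them, say $a$. The directions $e(\om)$, $\om\in G$, lie in $\bigcup_{n\ge0}T_0^nT_1J$ and approximate $b$. Therefore $b\in T_1J$. If $T_1b=b$, then $b\in T_wJ$ for all $w$, and $e(\om)\equiv b$, which is false. Hence $T_1a=b$.

Each set $T_0^n\Theta$ accumulates at $b$ and is mapped into itself by $T_0$. So it meets a fixed closed arc $[d,T_0d]\subset\inte J$, and then $\Xi$ meets this arc as well. Since $T_0\Xi=\Xi$, the set $\Xi$ accumulates at both $a$ and $b$. Thus $\Xi$ and $T_1\Xi$ both accumulate at $b$, and we can choose $d_1,d_2,d_3$ close to $b$. The claim is proved.

\smallskip

We can now finish the proof. Parametrize $J$ by $t\in[0,\infty]$, the ratio of the coordinates in the basis $a,b$, and measure arcs by the projectively invariant length $\int dt/t$. By Claims 6 and 7, the two arcs $T_iJ$ have the form $[0,c]$ and $[c',\infty]$ with $0<c'\le c<\infty$. At a point $t$, the corresponding maps $T_i^{-1}$ expand length by the factors
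$$
\frac{c}{c-t}\ \ \ \mbox{and}\ \ \ \frac{t}{t-c'}\,.
$$
These are at least $1$, and are bounded away from $1$ on compact subsets of $(0,\infty)$.

By Claim 6 there is an open arc $\Gamma_0\subset J\setminus\Theta$. The endpoints of the arcs $T_iJ$ belong to $\Theta$, so $\Gamma_0\subset T_iJ$ for some $i$. Then $\Gamma_1=T_i^{-1}\Gamma_0$ also lies in $J\setminus\Theta$. Continuing, we obtain arcs $\Gamma_n\subset J\setminus\Theta$ of nondecreasing length. Let $Q\subset(0,\infty)$ be a compact arc with endpoints in $\Theta$. Each $\Gamma_n$ is either contained in $Q$ or disjoint from it. The first case occurs only finitely many times, because each time the length grows by a definite factor. Since $a$ and $b$ are not isolated in $\Theta$, such arcs $Q$ exhaust $(0,\infty)$. Hence the arcs $\Gamma_n$ tend to the set $\{a,b\}$.

Each point of $W=[0,c')\cup(c,\infty]$ belongs to exactly one arc $T_iJ$, and we define $\tau=T_i^{-1}$ at this point. The map $\tau$ is continuous and monotone on both components of $W$, and it maps $\{a,b\}$ into itself. For large $n$ we have $\Gamma_{n+1}=\tau\Gamma_n$. Take $x\in\Gamma_n$, with $n$ large, and suppose for definiteness that it is close to $a$. By induction, $\tau^jx$ is close to $\tau^ja$ for all $j\ge0$, and $\tau^j$ maps the arc $[a,x]$ onto the arc between these points, which lies in $W$. So the same sequence of maps $T_i^{-1}$ is applied to all the points of $[a,x]$, and this sequence is eventually periodic.

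On the other hand, $[a,x]$ contains $e(\om)$ for some $\om\in G$. Since $e(\om)\in T_{\om|j}J$ for all $j$, the sequence in question is $\om$. But $G$ contains no eventually periodic sequences. This contradiction proves the proposition. \qed

\medskip

\noindent {\em Proof of Theorem~\ref{th-main}.} Suppose that $E$ has nonempty interior. The area of $E_0\cap E_1$ is equal to the area of $E$ multiplied by $|\det T_0|+|\det T_1|-1$, so it is zero by Lemma~\ref{lem-hull}. Then the SOSC holds with $\Om=\inte E$. If $E$ has empty interior, then $\Phi$ is discrete by Proposition~\ref{prop-discrete}, and Proposition~\ref{prop-rays} applies. \qed

\medskip

\noindent {\em Proof of Theorem~\ref{th-hom}.} By Proposition~\ref{prop-connect}, $T$ is invertible. After a linear change of coordinates we may assume that $\|T\|<1$. By Lemma~\ref{lem-hom} below, $E(T,\bob)$ is not a linear graph. So the preceding proof gives the SOSC, if we use the second assertion of Proposition~\ref{prop-discrete}.

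The vector $T^{-n}P(T)\bob$ is the translation vector of $S_u^{-1}S_v$ for some distinct words $u,v$ of length $n$. This translation moves $\Om$ off itself, which implies (\ref{eq-sep}). Finally, suppose that $f(T)=0$ and that the coefficients of $z^n,\ldots,z^{n+m-1}$ in $f$ vanish. Let $P$ be the sum of the first $n$ terms of $f$. Then $|T^{-n}P(T)\bob|\le\|T\|^m|\bob|/(1-\|T\|)$, so $m$ is bounded by (\ref{eq-sep}). \qed

\medskip

\noindent {\em Proof of Corollary~\ref{cor-dim}.} (a) B\'ar\'any, Hochman and Rapaport \cite[Theorem 1.1]{BHR} proved this dimension formula for planar self-affine sets that satisfy the SOSC and the stated assumption on the matrices.

(b) The inequality is part of Lemma~\ref{lem-hull}. In the case of equality, $S_0\Om\cup S_1\Om$ has the same area as $\Om$, so it is dense in $\Om$. Then $\overline\Om=S_0\overline\Om\cup S_1\overline\Om$, whence $E=\overline\Om$. The area of $E_0\cap E_1$ is zero, as in the proof of Theorem~\ref{th-main}. \qed

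\medskip

\noindent {\em Proof of Corollary~\ref{cor-int}.} (a) By Theorem~\ref{th-main} it suffices to show that the SOSC fails. Suppose that it holds. Then $E\subset\overline\Om$, and $E_w\subset\Om$ for some $w$. A point with an address of the form $0uw\ldots$ lies in the open set $S_0\Om$, which is disjoint from $S_1\overline\Om\supset E_1$. The same is true with $0$ and $1$ interchanged. This contradicts the hypothesis.

(b) There are addresses $\om,\om'$ such that the function $h=\pi(1\om')-\pi(0\om)$ of the parameters vanishes at $(\alpha,\beta)$. This function is holomorphic in $\disc^2$, and $h(0,0)=1$. Its zero set is a complex curve, no open part of which lies in $\R^2$. So, after a small move along this curve, we may assume that $\alpha$ or $\beta$ is not real.

Define $h_n$ by keeping the first $n$ letters of $\om$ and replacing the rest by a sequence containing all words. Then $h_n\to h$ locally uniformly. By Hurwitz's theorem there are $\zeta_n\to1$ with $h_n(\zeta_n\alpha,\zeta_n\beta)=0$. For large $n$ one of the multipliers is still not real, so the attractor is not a graph by Lemma~\ref{lem-ell}. Now apply (a). \qed

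\section{Appendix: attractors which are not graphs}

Here we prove the two lemmas that were used to exclude the exceptional case.

\begin{lemma}\label{lem-ell}
If $E$ is a connected graph with more than one point, then all the matrices $T_w$ have real eigenvalues.
\end{lemma}

\noindent {\em Proof.} The set $E$ is an arc, and a continuous function that is one-to-one on it is monotone along it. Suppose that $T_w$ has non-real eigenvalues, and let $p$ be the fixed point of $S_w$. Let $F$ be as in Definition~\ref{def-graph}. The functions
$$
\|T_w^n\|^{-1}\bigl(F\circ S_w^n-F(p)\bigr)
$$
are monotone along $E$. Since $T_w$ is conjugate to a similarity, a subsequence of them converges on $E$ to a nonconstant affine function. So some linear function $\phi\ne0$ is weakly monotone along $E$. Then so is $\phi\circ T_w$, which is not proportional to $\phi$.

Orient $E$, and let $Q$ be the closed convex cone generated by its forward chords. This cone is nonzero and contains no line. Since $S_w$ maps $E$ onto a subarc, $T_wQ$ is contained in $Q$ or in $-Q$. Hence $T_w$ has a real eigenvector, a contradiction. \qed

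\begin{lemma}\label{lem-hom}
If $\bob$ is a cyclic vector for $T$ and $E=E(T,\bob)$ is connected, then $E$ is not a linear graph.
\end{lemma}

\noindent {\em Proof.} Suppose that a linear function $\phi$ is one-to-one on $E$. Then so is $\phi\circ T$.

If these two functions are not proportional, then $E$ is an arc along which both are monotone. In suitable linear coordinates it is thus the graph of a Lipschitz function $h$. The pieces of level $n$ are subarcs and are translates of each other, so the chords joining their endpoints have a common slope $s_n$. At every point where $h$ is differentiable we have $h'=\lim s_n$. Hence $E$ is a segment. But it contains the non-collinear points $0,\bob,T\bob$.

So $\phi\circ T=\gam\phi$, where $\gam$ is a real eigenvalue of $T$. Let $\lam$ be the other eigenvalue. Since $\phi(E)$ is a nondegenerate interval, $|\gam|\ge\frac12$. If $f\in\Bk$ and $f(\gam)=0$, then the vector $f(T)\bob\in E-E$ lies in the kernel of $\phi$, so it is zero. As $\bob$ is cyclic, $f(T)=0$. Thus every $f\in\Bk$ that vanishes at $\gam$ also vanishes at $\lam$, and has a double zero there if $\lam=\gam$. The class $\Bk$ is invariant under the substitution $z\mapsto-z$, so we may assume that $\gam\ge\frac12$.

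Write $1=\sum_{n\ge1}a_n\gam^n$ with $a_n\in\{0,1\}$. The only zero of $1-\sum a_nz^n$ in $[0,1)$ is a simple zero at $\gam$. Therefore $\lam<0$. If $\gam=\frac12$, this series is $(1-2z)/(1-z)$, which has no other zeros. So $\gam>\frac12$.

We now prescribe the signs of the coefficients, a device also used in \cite{AK}. For $m\ge0$ consider the series
$$
f(z)=1-z-\cdots-z^m+\sum_{n>m}a_n(-z)^n,\ \ \ a_n\in\{0,1\}.
$$
They belong to $\Bk$ and are positive on $(-1,0)$. For fixed $m$, their values at $\gam$ fill an interval $I_m$ of length $\gam^{m+1}/(1-\gam)$. The choice $a_{m+1}=0$ shows that $I_m\supset I_{m+1}+\gam^{m+1}$. The length of $I_{m+1}$ exceeds $\gam^{m+1}$, so $I_m\cap I_{m+1}\ne\es$. We have $1\in I_0$, and the intervals $I_m$ converge to the point $(1-2\gam)/(1-\gam)<0$. Hence one of them contains $0$. This gives $f\in\Bk$ with $f(\gam)=0$ and $f(\lam)>0$, a contradiction. \qed

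\end{document}
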